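\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,body={160mm,235mm},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bX}{\bar X}
\newcommand{\bU}{\bar U}
\newcommand{\tX}{\tilde X}
\newcommand{\tU}{\tilde U}
\newcommand{\tK}{\tilde K}
\newcommand{\us}{\underline{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
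\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hyp}{Assumption}[section]

\begin{document}
\title[Mean reflected SDEs with discontinuous constraints]{Sharp Particle Approximation of Mean Reflected SDEs\\ with Nonsmooth and Discontinuous Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study stochastic differential equations reflected so that $\E[h(X_t)]\ge0$, and their approximation by $N$ interacting particles. For bi-Lipschitz $h$, Briand, Chaudru de Raynal, Guillin and Labart obtained a mean square error of order $N^{-1/2}$. We show that it is of order $N^{-1}$ and that this order is exact. We then remove the bi-Lipschitz condition: existence, uniqueness and the same rate hold for a large class of nondecreasing functions $h$, which may have jumps and flat parts. This covers the Value at Risk constraint. In both settings the Euler scheme with $n$ steps has mean square error $O(N^{-1}+n^{-1})$.
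\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a real Brownian motion, $b$ and $\sigma$ two Lipschitz functions on $\R$, and $h$ a nondecreasing function. The mean reflected SDE with these data is the system
\begin{equation}\label{eq:main}
\left\{\begin{aligned}
&X_t=X_0+\int_0^t b(X_s)\,\dd s+\int_0^t\sigma(X_s)\,\dd B_s+K_t,\\
&\E[h(X_t)]\ge0,\qquad \int_0^t\E[h(X_s)]\,\dd K_s=0,\qquad t\ge0,
\end{aligned}\right.
\end{equation}
in which $K$ is deterministic and nondecreasing. Reflection of this type goes back to the work of Briand, Elie and Hu \cite{BEH} on backward equations.

Briand, Chaudru de Raynal, Guillin and Labart \cite{BCGL} approximate \eqref{eq:main} by $N$ particles that all receive the same push, the smallest one which keeps the empirical mean of $h$ nonnegative. They assume that $h$ is bi-Lipschitz. Their bound on the mean square error, uniform on $[0,T]$, is $CN^{-1/2}$ if $X_0$ has a moment of order $p>4$, and $CN^{-1}$ if $h$ is also of class $C^2$ with bounded derivatives. Briand, Ghannoum and Labart \cite{BGL} obtained the same two rates for equations with jumps, and reduced the time discretization error from $\log n/n$ to $1/n$. Further extensions concern two constraints \cite{FS}, normal reflection for smooth $h$ \cite{BCCH}, McKean--Vlasov coefficients \cite{HX}, multidimensional affine constraints \cite{JLM}, and particle systems for backward equations \cite{BH,Li}. To our knowledge, the rates of \cite{BGL} are the best available for \eqref{eq:main}, and discontinuous $h$ have not been treated.

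\medskip

The second gap matters for applications. If $X$ is a portfolio and $K$ the cash injected to keep it acceptable, the first example given in \cite{BCGL} is the Value at Risk constraint
\begin{equation}\label{eq:var}
\PP(X_t<x_*)\le\alpha,\qquad\text{that is,}\qquad h=\ind_{[x_*,\infty)}-(1-\alpha).
\end{equation}
The bi-Lipschitz hypothesis excludes this example, in \cite{BCGL} and still in the recent paper \cite{Li}. That hypothesis makes the required push a Lipschitz function of the law for the Wasserstein distance $W_1$, which is the basis of both the fixed point and the coupling arguments. A quantile is not even continuous for $W_p$, $p<\infty$. Diffusions whose \emph{coefficients} depend on a quantile are studied in \cite{CKL,Ko}; in \eqref{eq:main} the quantile acts instead through the singular term $\dd K$.

We replace the Wasserstein estimate by two tools. The first is Lemma \ref{lem:cross}. It says that an It\^o perturbation carries the solution across a given level with a probability that is linear in the size of the perturbation. For arbitrary perturbations $\Delta$, Avikainen's inequality \cite{Av} gives only $\|\Delta\|_p^{p/(p+1)}$, which does not close a Gronwall argument. The second is Lemma \ref{lem:dec}. It views the common push as a control, and turns a bound in expectation for one controlled particle into an exponential bound for $N$ dependent ones.

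\medskip

Section \ref{sec:wp} proves that \eqref{eq:main} is well posed when $h$ is nondecreasing with polynomial growth at infinity, is constant or bi-Lipschitz near each zero of $\sigma$, and the initial position is strictly acceptable and has all its moments. For \eqref{eq:var} the conditions on $h$ reduce to $\sigma(x_*)\ne0$ and $\PP(X_0\le x_*)<\alpha$. Section \ref{sec:part} contains the main result, Theorem \ref{th:main}: the mean square error of the particle system is $O(N^{-1})$ in this setting, and also for every bi-Lipschitz $h$ and square integrable $X_0$. A matching lower bound holds whenever the constraint is saturated at a time when $h(X_t)$ is not deterministic. Section \ref{sec:euler} gives the bound $O(N^{-1}+n^{-1})$ for the Euler scheme. Section \ref{sec:ex} presents examples, and shows that neither the condition at the zeros of $\sigma$ nor strict acceptability can simply be dropped.

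\section{Well-posedness and properties of the solution}\label{sec:wp}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $a=\sigma^2$, $h_-(x)=h(x-)$, and $\dd h$ for the Stieltjes measure of $h$. The filtration $(\F_t)$ is any one for which $B$ is a Brownian motion and $X_0$ is $\F_0$-measurable. Constants $c,C>0$ may change from line to line and never depend on $N$ or $n$. The first assumption below is always in force. It is combined with either the second, which is that of \cite{BCGL}, or the third.

\begin{hyp}\label{H:sde}
The functions $b,\sigma$ are Lipschitz, and $X_0\in L^2$.
\end{hyp}

\begin{hyp}\label{H:bilip}
For some $0<m\le M$ and all $x<y$, we have $m(y-x)\le h(y)-h(x)\le M(y-x)$. Moreover $\E[h(X_0)]\ge0$.
\end{hyp}

\begin{hyp}\label{H:mon}\hfill
\begin{enumerate}[(i)]
\item The function $h$ is nondecreasing and right-continuous. Outside some compact interval it is locally Lipschitz, with a derivative of polynomial growth.
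\item Each zero of $\sigma$ has a neighbourhood on which $h$ is either constant or bi-Lipschitz.
\item All moments of $X_0$ are finite, and $\E[h_-(X_0)]>0$.
\end{enumerate}
\end{hyp}

\begin{definition}
A solution of \eqref{eq:main} is a pair $(X,K)$ satisfying \eqref{eq:main}, with $X$ continuous and adapted, and $K$ deterministic, continuous, nondecreasing and null at $0$.
\end{definition}

These are the flat deterministic solutions of \cite{BEH,BCGL}. Following those papers we put $U=X-K$, denote by $\mu_t$ the law of $U_t$, and set
\[
G_0(\mu)=\inf\Big\{x\ge0:\ \int h(x+z)\,\mu(\dd z)\ge0\Big\}.
\]
Under Assumption \ref{H:bilip}, it is shown in \cite[Section 2]{BCGL} that there is a unique solution, that $\|\sup_{t\le T}|X_t|\|_2\le C(1+\|X_0\|_2)$, and that
\begin{equation}\label{eq:rep}
K_t=\sup_{s\le t}G_0(\mu_s).
\end{equation}

\begin{theorem}\label{th:wp}
Under Assumptions \ref{H:sde} and \ref{H:mon}, equation \eqref{eq:main} has a unique solution, and \eqref{eq:rep} holds.
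\end{theorem}

In the rest of this section we work under Assumption \ref{H:mon}. We first record two consequences of it. Cover the zeros of $\sigma$ in a large compact interval by finitely many open intervals on which $h$ is Lipschitz. This gives a decomposition
\begin{equation}\label{eq:dec}
\dd h=w(x)\,\dd x+\nu,\qquad 0\le w(x)\le C(1+|x|^q),
\end{equation}
where $\nu$ is a finite measure carried by a compact set $S\subset\{\sigma\ne0\}$. We take $q\ge2$ so large that also $|h(x)|\le C(1+|x|^q)$. Next, $h$ takes positive values, so there is $x_1\ge0$ with
\begin{equation}\label{eq:hlow}
h(y-1)\ge c-C\big((x_1-y)^+\big)^q,\qquad y\in\R.
\end{equation}
For $x>x_1$ we have $((x_1-x-z)^+)^q\le|z|^{q+1}/(x-x_1)$. Hence
\begin{equation}\label{eq:Gpoly}
G_0(\mu)\le C\Big(1+\int|z|^{q+1}\mu(\dd z)\Big).
\end{equation}

For a locally bounded Borel function $k:\R_+\to\R$, let $U^k$ be the solution of
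\[
\dd U^k_t=b(U^k_t+k_t)\,\dd t+\sigma(U^k_t+k_t)\,\dd B_t,\qquad U^k_0=X_0 .
\]
Its supremum over a bounded time interval has all moments. Let $g_v$ be the centred Gaussian density of variance $v$. The next lemma is the first step of the classical parametrix expansion. We prove it because we have ellipticity at one point only.

\begin{lemma}\label{lem:gauss}
Let $R\ge1$, $0\le s<t\le R$, $|z|\le R$ and $U=U^k$. Suppose that $|k_u|\le R$ and $a(z+k_u)\ge1/R$ for $u\in[s,t]$. There are $C,\tau>0$, depending only on $R,b,\sigma$, such that
\begin{enumerate}[(i)]
\item $\E[g_v(U_t-z)]\le C(t-s)^{-1/2}$ for all $v>0$;
\item if $t-s\le\tau$, then $\liminf_{v\to0}\E[g_v(U_t-z)]\ge\PP(|U_s-z|\le\sqrt{t-s})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $g_v\le1$ for $v\ge1$, we may assume $v\le1$. Put $v_u=v+\int_u^ta(z+k_r)\,\dd r$, so that $(t-u)/R\le v_u\le C$. It\^o's formula and the heat equation give
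\begin{equation}\label{eq:ito}
\dd\, g_{v_u}(U_u-z)=e_u\,\dd u+f_u\,\dd B_u,
\end{equation}
where
\begin{align*}
e_u&=\tfrac12\big(a(U_u+k_u)-a(z+k_u)\big)g''_{v_u}(U_u-z)+b(U_u+k_u)g'_{v_u}(U_u-z),\\
f_u&=\sigma(U_u+k_u)g'_{v_u}(U_u-z).
\end{align*}
With $y=U_u-z$, the increment of $a$ is bounded by $C|y|(1+|y|)$, and $b,\sigma$ are bounded by $C(1+|y|)$. As $|y|^j|g_v^{(l)}(y)|\le C_{j,l}\,v^{(j-l)/2}g_{2v}(y)$, we get
\begin{equation}\label{eq:ef}
|e_u|+|f_u|\le Cv_u^{-1/2}g_{2v_u}(U_u-z).
\end{equation}

Fix $E\in\F_s$ of positive probability and $\epsilon>0$. The function $D(u)=\sup_{v\ge\epsilon}\E[g_v(U_u-z)\mid E]$ is bounded. Applying \eqref{eq:ito} and \eqref{eq:ef} with terminal time $u\in(s,t]$, we find
\[
D(u)\le C(u-s)^{-1/2}+C\int_s^u(u-r)^{-1/2}D(r)\,\dd r .
\]
One iteration and Gronwall's lemma yield $D(u)\le C(u-s)^{-1/2}$, with $C$ independent of $\epsilon$ and $E$. Taking $E=\Omega$ proves (i). We also obtain
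\[
\int_s^t\E[\,|e_u|\mid E]\,\dd u\le C\int_s^t(t-u)^{-1/2}(u-s)^{-1/2}\,\dd u= C\pi .
\]
Now take $E=\{|U_s-z|\le\sqrt{t-s}\}$, which we may assume not to be null. For $v\le t-s$ we have $g_{v_s}(U_s-z)\ge c(t-s)^{-1/2}$ on $E$. So \eqref{eq:ito} gives $\E[g_v(U_t-z)\mid E]\ge c(t-s)^{-1/2}-C\pi$, which exceeds $1$ when $t-s$ is small.
\end{proof}

The next lemma takes the place of the lower Lipschitz bound on $h$.

\begin{lemma}\label{lem:nondeg}
Let $k_0=0$ and let $k$ be continuous at every point of $[0,t]$. Put $U=U^k$ and $X=U+k$. If $\E[h_-(X_t)]\le0$, there are $c,\eta>0$ such that
\[
\E[h(U_u+x')]-\E[h(U_u+x)]\ge c(x'-x)
\]
whenever $|u-t|\le\eta$ and $k_t-\eta\le x\le x'\le k_t+\eta$.
\end{lemma}

\begin{proof}
Assumption \ref{H:mon}(iii) forces $t>0$. Let $\Sigma=\supp\dd h$, and let $O\subset\Sigma$ be the open set of points near which $h$ is bi-Lipschitz. By Assumption \ref{H:mon}(ii), $\sigma\ne0$ on $\Sigma\setminus O$.

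Suppose first that $\PP(X_t\in O)>0$. Choose $y\in O$ in the support of the law of $X_t$, and $\rho>0$ such that $h$ is bi-Lipschitz on $(y-2\rho,y+2\rho)$. By Fatou's lemma, $\PP(|U_u+k_t-y|<\rho)$ is bounded below for $u$ near $t$. The claim follows.

Suppose now that $X_t\notin O$ almost surely. With positive probability $h_-(X_t)<h_-(X_0)$, and then $[X_t,X_0]$ meets $\Sigma$. It even meets $\Sigma\setminus O$: otherwise its intersection with $O$ would be nonempty, open and closed in $[X_t,X_0]$, and would contain $X_t$. So with positive probability the path of $X$ visits $\Sigma\cap\{\sigma\ne0\}$ during $[0,t]$. By countability, there are a component $J$ of $\{\sigma\ne0\}$, a point $y\in J\cap\Sigma$ and a rational $s<t$ with $\PP(X_s\in J)>0$.

Write $\mu_u$ for the law of $U_u$. As $J$ is an open interval and $k$ is continuous on $[s,t]$, there is a Lipschitz path $(z_u)_{s\le u\le t}$ with
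\[
z_s\in\supp\mu_s,\qquad z_t=y-k_t,\qquad z_u+k_u\in J .
\]
Set $z_u=z_t$ for $u>t$. For some $\rho>0$ we have $a(x+k_u)\ge\rho$ whenever $s\le u\le t+\rho$ and $|x-z_u|\le\rho$.

Divide $[s,t]$ by points $s_l=s+l\theta$, with $\theta$ small. Assume that $z_{s_l}\in\supp\mu_{s_l}$, and let $|u-s_{l+1}|\le\theta/2$ and $|x-z_{s_{l+1}}|<\sqrt\theta/5$. For small $\theta$ we have $|z_{s_{l+1}}-z_{s_l}|\le\sqrt\theta/5$, and Lemma \ref{lem:gauss}(ii) applies at the point $x$ on $[s_l,u]$. Since $3\sqrt\theta/5\le\sqrt{u-s_l}$, it gives
\[
\liminf_{v\to0}\,(g_v*\mu_u)(x)\ge\PP\big(|U_{s_l}-z_{s_l}|<\sqrt\theta/5\big)=:c_l>0 .
\]
By Fatou's lemma, $\mu_u(\dd x)\ge c_l\,\dd x$ on this interval of values of $x$. In particular $z_{s_{l+1}}\in\supp\mu_{s_{l+1}}$, and we can iterate. The last step provides $c,\eta>0$ such that $\mu_u(\dd x)\ge c\,\dd x$ on $\{|x-z_t|<2\eta\}$ for $|u-t|\le\eta$. Therefore
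\[
\E[h(U_u+x')-h(U_u+x)]=\int\PP(r-x'\le U_u<r-x)\,\dd h(r)\ge c(x'-x)\,\dd h\big((y-\eta,y+\eta)\big).
\]
The last factor is positive because $y\in\Sigma$.
\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{th:wp}]
Define recursively a function $k^n$, constant on each $[j/n,(j+1)/n)$, and $U^n=U^{k^n}$ by
\[
k^n_0=0,\qquad k^n_{j/n}=\max\big(k^n_{(j-1)/n},\,G_0(\mathrm{Law}(U^n_{j/n}))\big).
\]
These numbers are finite by \eqref{eq:Gpoly}. Put $X^n=U^n+k^n$. Then $\E[h(X^n_{j/n})]\ge0$ for all $j$, and at a jump time $t$ of $k^n$ we have $\E[h(X^n_t-x)]<0$ for all $x>0$.

The function $\phi(y)=((x_1-y)^+)^{q+1}$ is $C^2$, convex and nonincreasing, and $b\phi'+\frac12a\phi''\le C(1+\phi)$. At a jump time, \eqref{eq:hlow} gives $\E|\phi'(X^n_t)|\ge c$, while convexity gives $\phi(X^n_{t-})-\phi(X^n_t)\ge|\phi'(X^n_t)|(k^n_t-k^n_{t-})$. By It\^o's formula between jumps,
\[
\E[\phi(X^n_t)]+ck^n_t\le\E[\phi(X_0)]+C\int_0^t\big(1+\E[\phi(X^n_s)]\big)\,\dd s .
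\]
Thus $\sup_nk^n_t<\infty$. By Helly's theorem, a subsequence of $(k^n)$ converges pointwise to a nondecreasing $K$ with $K_0=0$. Along it, $U^n\to U:=U^K$ locally uniformly in every $L^p$. The function $h$ is upper semicontinuous with polynomial growth, so
\begin{equation}\label{eq:lim1}
\E[h(U_t+K_t)]\ge0\quad(t\ge0),\qquad\text{and hence}\qquad\E[h(U_t+K_{t-})]\ge0\quad(t>0).
\end{equation}

Call $t$ a point of increase if $K$ is constant on no neighbourhood of $t$ in $\R_+$. For such $t$, $\epsilon>0$ and large $n$, the last jump time $t_n\le t+\epsilon$ of $k^n$ exceeds $t-\epsilon$, and $\E[h_-(U^n_{t_n}+k^n_{t+\epsilon})]\le0$. A diagonal argument and the lower semicontinuity of $h_-$ give
\begin{equation}\label{eq:lim2}
\E[h_-(U_t+K_{t+})]\le0\qquad\text{at every point of increase.}
\end{equation}
In particular $0$ is not a point of increase. Moreover, at any discontinuity $u$ of $K$,
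\begin{equation}\label{eq:flat}
\E[h(U_u+x)]=0\qquad\text{for all }x\in[K_{u-},K_{u+}).
\end{equation}

Suppose that $K$ has discontinuities, and let $t$ be their infimum. It is a point of increase, so $t>0$ and \eqref{eq:lim2} holds at $t$. If $K$ is discontinuous at $t$, apply Lemma \ref{lem:nondeg} to the continuous function $K\wedge K_{t-}$, which yields the same $U$ on $[0,t]$. This contradicts \eqref{eq:flat} for $u=t$. If $K$ is continuous at $t$, apply the lemma to $K$. This contradicts \eqref{eq:flat} at discontinuities $u$ close to $t$. So $K$ is continuous.

Let $X=U+K$ and $t>0$. By Lemma \ref{lem:gauss}(i), $X_t$ has no atom in $\{\sigma\ne0\}$, a set which contains all discontinuities of $h$. Thus $\E[h_-(X_t)]=\E[h(X_t)]$, and \eqref{eq:lim1}, \eqref{eq:lim2} show that $(X,K)$ is a solution.
\end{proof}

Now let $(X,K)$ be any solution, fix $T>0$, and set
\[
\Psi(t,x)=\E[h(X_t+x)],\qquad \Z=\{t\in[0,T]:\Psi(t,0)=0\}.
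\]

\begin{proposition}\label{prop:reg}
There are $t_0\in(0,T/2)$, $\eta\in(0,1]$ and $c_0,C>0$ with the following properties.
\begin{enumerate}[(i)]
\item For $t\le2t_0$, we have $K_t=0$ and $\Psi(t,-\eta)\ge c_0$.
\item For $0\le x\le\eta$, we have $\Psi(t,x)\ge c_0x$ if $t\in[0,T]$, and $\Psi(t,-x)\le-c_0x$ if $t\in\Z$.
\item If $t\le T$ and $K_t>0$, the first time at which $K$ takes the value $K_t$ belongs to $\Z$.
\item For $s,t\le T$, $|K_t-K_s|\le C|t-s|^{1/2}$. Hence $\|X_t-X_s\|_p\le C_p|t-s|^{1/2}$ for every $p$.
\item For $s,t\in[t_0,T]$ and $|x|,|x'|\le\eta$,
\[
\E|h(X_t+x')-h(X_s+x)|\le C\big(|x'-x|+|t-s|^{1/2}\big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\liminf_{(t,x)\to0}\Psi(t,x)\ge\E[h_-(X_0)]>0$. With the last condition in \eqref{eq:main}, this gives (i) for small $\eta$ and $t_0$.

Decrease $\eta$ so that $a$ is bounded below within distance $2\eta$ of $S$. Then decrease $t_0$ so that $K$ grows by at most $\eta$ on subintervals of $[0,T]$ of length $t_0$. For $t\in[t_0,T]$, $y\in S$, $|x|\le\eta$ and $z=y-x-K_t$, Lemma \ref{lem:gauss}(i), started at time $t-t_0$, shows that
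\begin{equation}\label{eq:dens}
a(z+K_u)\ge c,\qquad\sup_{v>0}\E[g_v(U_u-z)]\le C,\qquad u\in[t-t_0/2,t].
\end{equation}
Since $\ind_{[-r,r]}\le Crg_{r^2}$, we get $\PP(|U_t-z|\le r)\le Cr$ for all $r>0$. All this remains true if $\eta$ is decreased later.

Let $t_0\le s\le t\le T$, $|\xi-K_s|\le\eta$, $|\xi'|\le K_T+1$ and $r=|\xi'-\xi|+\sqrt{t-s}$. We claim that
\begin{equation}\label{eq:hreg}
\E|h(U_t+\xi')-h(U_s+\xi)|\le Cr .
\end{equation}
For the part $w\,\dd x$ of \eqref{eq:dec}, this follows from the Cauchy--Schwarz inequality. For the part $\nu$, fix $y\in S$, and put $z=y-\xi$ and $W=|\xi'-\xi|+|U_t-U_s|$. We have $\E[W^2\mid\F_s]\le Cr^2(1+|U_s-z|^2)$. The conditional Chebyshev inequality and \eqref{eq:dens} give
\[
\PP(|U_s-z|\le W)\le C\,\E\Big[1\wedge\frac{r^2}{|U_s-z|^2}\Big]+Cr^2\le Cr .
\]
Integrating against $\nu(\dd y)$ proves \eqref{eq:hreg}.

It follows that $\Psi$ is continuous on $[t_0,T]\times[-\eta,\eta]$. So $\Z$ is compact and carries the restriction of $\dd K$ to $[0,T]$, which gives (iii). By Lemma \ref{lem:nondeg} and compactness, after decreasing $\eta$, the function $\Psi(t,\cdot)$ has slope at least $c$ on $[-\eta,\eta]$ for all $t$ in an open neighbourhood of $\Z$. Outside this neighbourhood $\Psi(t,0)$ is bounded below by a positive constant. This proves (ii).

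For (iv), we may assume $t_0\le s<t$ and $K_s<K_t$. By (iii), there is $u\in\Z\cap(s,t]$ with $K_u=K_t$. Then (ii) and \eqref{eq:hreg} give
\[
-c_0\min(K_t-K_s,\eta)\ge\E[h(U_u+K_s)]\ge\E[h(U_s+K_s)]-C\sqrt{t-s}\ge-C\sqrt{t-s}.
\]
As $K$ is bounded on $[0,T]$, (iv) follows. Finally (v) results from (iv) and \eqref{eq:hreg}.
\end{proof}

To measure the effect of a perturbation on $h$, we use
\[
\osc(x,d)=\dd h\big(\{y:|y-x|<2|d|\}\big).
\]
This quantity dominates $|h(x+d)-h(x)|$ and is lower semicontinuous in $d$.

\begin{lemma}\label{lem:cross}
Let $\Delta_t=\int_0^t\beta_s\,\dd s+\int_0^t\gamma_s\,\dd B_s$, where $\beta,\gamma$ are progressively measurable and bounded in every $L^p$ on $[0,T]$. Put
\[
\ell_s=\|\beta_s\|_4+\|\gamma_s\|_4,\qquad\Lambda_t^2=\int_0^t(t-s)^{-3/4}\ell_s^2\,\dd s .
\]
There is $C$, independent of $\beta$ and $\gamma$, such that for $t\in[t_0,T]$ and $|x|\le\eta$,
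\[
\E[\osc(X_t+x,\Delta_t)]\le C\big(1+\|\Delta_t\|_{2q}^q\big)\Lambda_t .
\]
\end{lemma}

\begin{proof}
The Burkholder--Davis--Gundy (BDG) inequality gives $\|\Delta_u\|_4\le C\Lambda_t$ for $u\le t$. We may thus assume $\Lambda_t>0$, and the part $w\,\dd x$ of \eqref{eq:dec} is handled by the Cauchy--Schwarz inequality. It remains to prove that $\PP(|U_t-z|<2|\Delta_t|)\le C\Lambda_t$ for $z=y-x-K_t$, uniformly in $y\in S$.

Let $0<r\le1$ and $s=t-t_0/2$. We use \eqref{eq:ito} with $k=K$ and $v=r^2$, and write $\chi_u=g_{v_u}(U_u-z)$. By the product formula,
\[
\E[\Delta_t^2\chi_t]=\E[\Delta_s^2\chi_s]+\int_s^t\E\big[\Delta_u^2e_u+(2\Delta_u\beta_u+\gamma_u^2)\chi_u+2\Delta_u\gamma_uf_u\big]\,\dd u .
\]
Here $\chi_s\le C$. Since $g_{2v}^2\le v^{-1/2}g_{2v}$, the bounds \eqref{eq:ef} and \eqref{eq:dens} imply
\[
\|e_u\|_2+\|f_u\|_2+\|\chi_u\|_2\le Cv_u^{-3/4}\le C(t-u)^{-3/4}.
\]
The factors multiplying $e_u$, $\chi_u$ and $f_u$ have $L^2$ norm at most $C(\Lambda_t^2+\ell_u^2)$. Hence $\E[\Delta_t^2\chi_t]\le C\Lambda_t^2$, and so
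\[
\E\big[\Delta_t^2\ind_{|U_t-z|\le r}\big]\le Cr\Lambda_t^2 .
\]
This bound is trivial for $r>1$. Splitting into the shells $2^lr<|U_t-z|\le2^{l+1}r$, we get for all $r>0$
\[
\PP(|U_t-z|<2|\Delta_t|)\le Cr+\sum_{l\ge0}\frac{4}{(2^lr)^2}\,C2^{l+1}r\Lambda_t^2\le C\Big(r+\frac{\Lambda_t^2}{r}\Big).
\]
Take $r=\Lambda_t$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:wp}]
We have $G_0(\mu_s)\le K_s$, with equality on $\Z$ by Proposition \ref{prop:reg}(ii). Part (iii) of the proposition then gives \eqref{eq:rep}.

Let $(X',K')$ be a second solution, $\Delta=U'-U$ and $d_t=\sup_{s\le t}|K_s-K'_s|$. By the BDG inequality and Gronwall's lemma, $\ell_s\le Cd_s$. Suppose that $K_t>K'_t$ for some $t\le T$. Take $u\in\Z\cap[0,t]$ with $K_u=K_t$, and put $x=\min(K_t-K'_t,\eta)$. Then $x\le K_u-K'_u$, so Lemma \ref{lem:cross} gives
\[
0\le\E[h(X'_u)]\le\E[h(X_u-x+\Delta_u)]\le-c_0x+C\Lambda_u .
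\]
The same argument applies with the two solutions exchanged. Since $d$ is bounded and nondecreasing, we obtain $d_t^2\le C\int_0^t(t-s)^{-3/4}d_s^2\,\dd s$ on $[0,T]$. Thus $\sup_te^{-\lambda t}d_t^2\le C\lambda^{-1/4}\sup_te^{-\lambda t}d_t^2$ for every $\lambda>0$, and $d=0$.
\end{proof}

\section{Mean reflected SDE as a limit of particles: the exact rate}\label{sec:part}

For $u\in\R^N$, we write $G_0(u)$ for $G_0(N^{-1}\sum_i\delta_{u_i})$. Under either assumption on $h$, this number is finite, and the monotonicity of $h$ gives
\begin{equation}\label{eq:Ginf}
|G_0(u)-G_0(u')|\le\max_i|u_i-u'_i| .
\end{equation}
Let $(\zeta^i,B^i)$ be independent copies of $(X_0,B)$. The particle system of \cite{BCGL} is
\begin{equation}\label{eq:part}
\begin{gathered}
X^i_t=U^i_t+K^N_t,\qquad K^N_t=\sup_{s\le t}G_0(U^1_s,\dots,U^N_s),\\
U^i_t=\zeta^i+\int_0^tb(X^i_s)\,\dd s+\int_0^t\sigma(X^i_s)\,\dd B^i_s .
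\end{gathered}
\end{equation}
By \eqref{eq:Ginf}, this is an SDE for $(U^i)_{i\le N}$ with Lipschitz path-dependent coefficients. It therefore has a unique strong solution, and $\sum_ih(X^i_t)\ge0$ by right-continuity of $h$. Let $\bX^i=\bU^i+K$ be the solution of \eqref{eq:main} built from $(\zeta^i,B^i)$.

\begin{theorem}\label{th:main}
Let Assumption \ref{H:sde} hold, $T>0$ and $1\le i\le N$.
\begin{enumerate}[(i)]
\item Under Assumption \ref{H:bilip}, there is $C$, depending only on $T,b,\sigma,h$, such that
\[
\E\Big[\sup_{t\le T}|X^i_t-\bX^i_t|^2\Big]\le C\big(1+\E[X_0^2]\big)N^{-1}.
\]
\item Under Assumption \ref{H:mon}, for each $p\ge2$ there is $C_p$, independent of $N$, such that
\[
\E\Big[\sup_{t\le T}|X^i_t-\bX^i_t|^p\Big]\le C_pN^{-p/2}.
\]
\item In either case, suppose that for some $t\le T$ we have $\E[h(X_t)]=0$ and $\E[h(X_t)^2]>0$. Then
\[
\liminf_{N\to\infty}N\,\E\Big[\sup_{s\le T}|X^1_s-\bX^1_s|^2\Big]>0 .
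\]
\end{enumerate}
\end{theorem}

Part (i) uses the coupling of \cite{BCGL}. The gain comes from estimating the empirical process along a single curve of test functions, by symmetrization and chaining in the manner of Jain and Marcus \cite{JM}, instead of bounding it by $W_1$. We shall use Kolmogorov's chaining bound in the following form: if $\D_J=\{jT2^{-J}:0\le j\le2^J\}$, then for any process $R$,
\begin{equation}\label{eq:chain}
\Big\|\max_{t\in\D_J}|R_t|\Big\|_p\le\|R_0\|_p+\sum_{l=0}^J2^{l/p}\sup_{|t-s|\le T2^{-l}}\|R_t-R_s\|_p .
\end{equation}

\begin{proof}[Proof of (i)]
Let $\bar G_0(\mu)$ be the zero of $x\mapsto\int h(x+z)\mu(\dd z)$, so that $G_0=\bar G_0^+$. As in \cite[Lemma 2.5]{BCGL}, the bi-Lipschitz property gives
\begin{equation}\label{eq:GW}
|\bar G_0(\mu)-\bar G_0(\mu')|\le\frac1m\Big|\int h(\bar G_0(\mu)+z)\,\mu'(\dd z)\Big|\le\frac MmW_1(\mu,\mu').
\end{equation}
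Put $\Gamma=1+\|X_0\|_2$. Then
\begin{equation}\label{eq:holder}
|\bar G_0(\mu_t)-\bar G_0(\mu_s)|+|K_t-K_s|\le C\Gamma|t-s|^{1/2}.
\end{equation}
The processes $Y^i_t=h(\bar G_0(\mu_t)+\bU^i_t)$ are continuous, centred and i.i.d. Let $\E_0$ denote expectation given $(\zeta^i)_{i\le N}$. The usual SDE estimates and \eqref{eq:holder} give
\[
\E_0\big[|Y^i_t-Y^i_s|^4\big]^{1/4}\le C(\Gamma+|\zeta^i|)|t-s|^{1/2}.
\]
Let $\epsilon_i$ be independent symmetric signs, independent of everything else, and $R_t=\sum_i\epsilon_i(Y^i_t-Y^i_0)$. Under $\E_0$ the summands are independent and centred, so
\[
\E_0\big[|R_t-R_s|^4\big]\le C|t-s|^2Q^2,\qquad Q=\sum_i(\Gamma+|\zeta^i|)^2 .
\]
By \eqref{eq:chain} with $p=4$ and $J\to\infty$, we get $\E_0[\sup_tR_t^2]\le CQ$. The symmetrization inequality now yields
\[
\E\Big[\sup_{t\le T}\Big|\sum_i(Y^i_t-Y^i_0)\Big|^2\Big]\le4\,\E\Big[\sup_{t\le T}R_t^2\Big]\le CN\Gamma^2 .
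\]
Also $\E|\sum_iY^i_0|^2\le NM^2\operatorname{Var}(X_0)$. By the first inequality in \eqref{eq:GW}, the variable $\Theta=\sup_{t\le T}|G_0(\bU^1_t,\dots,\bU^N_t)-G_0(\mu_t)|$ satisfies
\begin{equation}\label{eq:theta}
\E[\Theta^2]\le C\Gamma^2/N .
\end{equation}
By \eqref{eq:rep} and \eqref{eq:GW},
\begin{equation}\label{eq:KK}
\sup_{s\le t}|K^N_s-K_s|\le\frac M{mN}\sum_j\sup_{s\le t}|U^j_s-\bU^j_s|+\Theta .
\end{equation}
The function $F(t)=\E[\sup_{s\le t}|X^i_s-\bX^i_s|^2]$ is finite and does not depend on $i$. Doob's inequality gives $\E[\sup_{s\le t}|U^j_s-\bU^j_s|^2]\le C\int_0^tF(s)\,\dd s$. Hence $F(t)\le C\int_0^tF(s)\,\dd s+C\Gamma^2/N$, and Gronwall's lemma concludes.
\end{proof}

\begin{proof}[Proof of (ii)]
We deduce this from Theorem \ref{th:euler}(ii) below, whose proof does not use Theorem \ref{th:main}. Fix $N$ and consider the Euler scheme \eqref{eq:euler}. By \eqref{eq:Ginf},
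\[
|\tK_t-K^N_t|\le\max_i\sup_{s\le t}|\tU^i_s-U^i_s|+\max_i\sup_{s\le T}|U^i_s-U^i_{\us}| .
\]
As $n\to\infty$, the last term and $\max_i\sup_s|X^i_s-X^i_{\us}|$ tend to $0$ in $L^2$, by dominated convergence. Doob's inequality and Gronwall's lemma then give $\sup_t|\tX^i_t-X^i_t|\to0$ in $L^2$. The constant in Theorem \ref{th:euler}(ii) does not depend on $n$, so the claim follows from Fatou's lemma.
\end{proof}

\begin{proof}[Proof of (iii)]
Suppose that $\|\sup_s|X^1_s-\bX^1_s|\|_2=o(N^{-1/2})$ along a subsequence. Then $\Delta^i_t=U^i_t-\bU^i_t$ and $K^N_t-K_t$ are $o(N^{-1/2})$ in $L^2$. Choose positive numbers $x_N=o(N^{-1/2})$ with $\PP(K^N_t-K_t>x_N)\to0$. With probability tending to one,
\[
0\le\sum_ih(X^i_t)\le\sum_ih(\bX^i_t+x_N+\Delta^i_t).
\]
We claim that $\E|h(\bX^i_t+x_N+\Delta^i_t)-h(\bX^i_t)|=o(N^{-1/2})$. This is clear under Assumption \ref{H:bilip}. Under Assumption \ref{H:mon}, we have $t\in\Z$, hence $t\ge t_0$. Interpolation with (ii) gives $\|\sup_s|X^1_s-\bX^1_s|\|_4=o(N^{-1/2})$, and the claim follows from Lemma \ref{lem:cross} and Proposition \ref{prop:reg}(v).

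Consequently the negative part of $N^{-1/2}\sum_ih(\bX^i_t)$ tends to $0$ in probability. This contradicts the central limit theorem.
\end{proof}

\section{The numerical scheme}\label{sec:euler}

\subsection{Scheme}
Let $T_j=jT/n$, and let $\us$ be the largest $T_j\le s$. We consider the scheme of \cite{BCGL}:
\begin{equation}\label{eq:euler}
\begin{gathered}
\tX^i_t=\tU^i_t+\tK_t,\qquad\tK_t=\max_{T_j\le t}G_0(\tU^1_{T_j},\dots,\tU^N_{T_j}),\\
\tU^i_t=\zeta^i+\int_0^tb(\tX^i_{\us})\,\dd s+\int_0^t\sigma(\tX^i_{\us})\,\dd B^i_s .
\end{gathered}
\end{equation}
No smoothing of $h$ is involved. For \eqref{eq:var}, one has $G_0(u)=(x_*-u_{(\lfloor\alpha N\rfloor+1)})^+$, where $u_{(1)}\le\dots\le u_{(N)}$, so each step requires one order statistic.

\subsection{Error of the scheme}
Set $\eps=N^{-1/2}+n^{-1/2}$.

\begin{theorem}\label{th:euler}
Let Assumption \ref{H:sde} hold. For all $N,n\ge1$ and $i\le N$:
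\begin{enumerate}[(i)]
\item under Assumption \ref{H:bilip}, $\big\|\sup_{t\le T}|\tX^i_t-\bX^i_t|\big\|_2\le C(1+\|X_0\|_2)\,\eps$;
\item under Assumption \ref{H:mon}, $\big\|\sup_{t\le T}|\tX^i_t-\bX^i_t|\big\|_p\le C_p\,\eps$ for every $p\ge2$.
\end{enumerate}
\end{theorem}

The heart of (ii) is a tail bound for $\mathcal E=\max_{j\le n}|\tK_{T_j}-K_{T_j}|$.

\begin{proposition}\label{prop:tail}
Under Assumption \ref{H:mon}, there are $A,\lambda\ge1$ and $\delta^*\in(0,1]$, independent of $N$ and $n$, such that for every $p\ge10$,
\[
\PP\big(\mathcal E>\delta e^{\lambda T}\big)\le C_p\big(\delta\sqrt N\big)^{-p},\qquad A\eps\le\delta\le\delta^* .
\]
\end{proposition}

We use two lemmas, proved at the end of the section. The first combines dynamic programming with Chernoff's bound. Let $\xi=(\xi_0,\dots,\xi_n)$ have independent components, let $\xi^1,\dots,\xi^N$ be independent copies of $\xi$, and let $I_0,\dots,I_{n-1}$ be compact intervals. A random vector $\kappa$ with values in $\prod_jI_j$ is an \emph{individual control} if each $\kappa_j$ is a measurable function of $(\xi_l)_{l\le j}$. It is a \emph{collective control} if each $\kappa_j$ is a measurable function of $(\xi^i_l)_{i\le N,\,l\le j}$.

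\begin{lemma}\label{lem:dec}
Let $\Phi(\xi,\kappa)\in[0,L]$ be jointly measurable and lower semicontinuous in $\kappa$. Suppose that $\E[\Phi(\xi,\kappa)]\le\rho$ for every individual control. Then for every collective control,
\[
\PP\Big(\frac1N\sum_i\Phi(\xi^i,\kappa)\ge3\rho\Big)\le e^{-N\rho/L}.
\]
\end{lemma}

\begin{lemma}\label{lem:crude}
Under Assumption \ref{H:mon}, there is $a_0$ such that $\sup_n\|\tK_T\|_p\le C_pN^{a_0}$ for all $p\ge2$. Moreover $\sup_N\|\tK_T\|_p<\infty$ for each $n$ and $p$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:tail}]
We force the push to stay in a tube around $K$, and show that with high probability this modification has no effect. Let $t_0,\eta,c_0$ be as in Proposition \ref{prop:reg}, and put
\[
\delta_t=\delta e^{\lambda t},\qquad I_j=[K_{T_j}-\delta_{T_j},\,K_{T_j}+\delta_{T_j}],\quad0\le j\le n .
\]
We assume $\delta\ge\eps$ and $\delta_T\le\eta$. The constants $\lambda$, $\delta^*$ and $A$ will be chosen in this order.

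\smallskip
\noindent\emph{Step 1: one controlled particle.}
Let $\xi_0=X_0$, and let $\xi_j$ be the path of $B-B_{T_{j-1}}$ on $[T_{j-1},T_j]$. For $\kappa\in\prod_{j<n}I_j$, define $V=V(\xi,\kappa)$ by $V_0=X_0$ and
\[
V_t=V_{T_j}+b(V_{T_j}+\kappa_j)(t-T_j)+\sigma(V_{T_j}+\kappa_j)(B_t-B_{T_j}),\qquad T_j\le t\le T_{j+1}.
\]
Then $\Delta_t=V_t-U_t$ is a measurable function of $(\xi,\kappa)$, continuous in $\kappa$. The functions
\[
\Phi^\pm_t=\osc(X_t\pm\delta_t/2,\Delta_t)\quad(t\ge t_0),\qquad\Phi^0_t=\osc(X_t,\Delta_t)\ind_{|\Delta_t|>\eta}\quad(t<t_0)
\]
are therefore lower semicontinuous in $\kappa$. Recalling that $K_t=0$ for $t<t_0$, we have
\begin{equation}\label{eq:dom}
|h(V_t+K_t\pm\delta_t/2)-h(X_t\pm\delta_t/2)|\le\Phi^\pm_t,\qquad h(V_t)\ge h(X_t-\eta)-\Phi^0_t .
\end{equation}

Now let $\kappa$ be random, with $\kappa_j$ being $\F_{T_j}$-measurable. This covers both kinds of control. Then $\Delta$ has the form required in Lemma \ref{lem:cross}, with
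\[
|\beta_s|+|\gamma_s|\le C\big(|\Delta_{\us}|+\delta_s+|X_s-X_{\us}|\big).
\]
We have $\|X_s-X_{\us}\|_p\le C_p\delta$, and $\delta_s$ is nondecreasing. The BDG inequality and Gronwall's lemma thus give $\|\Delta_s\|_p\le C_p\delta_s$ and $\ell_s\le C\delta_s$, with constants independent of $\kappa$, $\delta$ and $\lambda$. In particular $V_t$, $\Phi^\pm_t$ and $\Phi^0_t$ are bounded in every $L^p$. Moreover
\[
\Lambda_t^2\le C\delta_t^2\int_0^\infty u^{-3/4}e^{-2\lambda u}\,\dd u\le C\lambda^{-1/4}\delta_t^2 .
\]
Lemma \ref{lem:cross} gives $\E[\Phi^\pm_t]\le C\lambda^{-1/8}\delta_t$. The Cauchy--Schwarz and Chebyshev inequalities give $\E[\Phi^0_t]\le C\delta_T$. We fix $\lambda$, and then $\delta^*$, so that for $\delta\le\delta^*$ we have $\delta_T\le\eta$ and
\begin{equation}\label{eq:mean}
\E[\Phi^\pm_t]\le c_0\delta_t/24,\qquad\E[\Phi^0_t]\le c_0/6 .
\end{equation}

\smallskip
\noindent\emph{Step 2: a good event.}
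Let $\kappa_j$ be the projection of $\tK_{T_j}$ on $I_j$. This is a collective control. Let $V^i$, $\Phi^{\pm,i}_t$, $\Phi^{0,i}_t$ be the functions of Step 1 evaluated at $(\xi^i,\kappa)$, where $\xi^i$ is built from $(\zeta^i,B^i)$. Choose $J$ with $N^4\le2^J<2N^4$, and let $\hat t$ be the largest point of $\D_J$ not exceeding $t$. Let $\Omega_0$ be the event on which
\begin{enumerate}[(a)]
\item $|V^i_t-V^i_{\hat t}|\le\delta/4$ for all $i\le N$ and $t\le T$;
\item for $t\in\D_J$, we have $N^{-1}\sum_i\Phi^{\pm,i}_t\le c_0\delta_t/8$ if $t\ge t_0$, and $N^{-1}\sum_i\Phi^{0,i}_t\le c_0/2$ if $t<t_0$;
\item $N^{-1}\sum_ih(\bX^i_t-\eta)\ge c_0/2$ for $t\in\D_J$, $t<t_0$;
\item $|R^\pm_t|\le c_0\delta/8$ for $t\in\D_J$, $t\ge t_0$, where $R^\pm_t=N^{-1}\sum_ih(\bX^i_t\pm\delta_t/2)-\Psi(t,\pm\delta_t/2)$.
\end{enumerate}
We show that $\PP(\Omega_0^c)\le C_p(\delta\sqrt N)^{-p}$. Note that $N^{-1/2}\le\delta\le1$.

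By the BDG inequality and a union bound, (a) fails with probability at most
\[
C_rN2^J\big(2^{-J/2}/\delta\big)^r\le C_rN^{5-3r/2}\qquad\text{for every }r\ge2 .
\]
For (b), truncate each $\Phi$ at $L=N^{1/4}$ and apply Lemma \ref{lem:dec} with \eqref{eq:mean}. Adding the probability that some truncation is active, we see that (b) fails with probability at most
\[
CN^4\big(e^{-cN^{1/4}}+C_rN^{1-r/4}\big).
\]
For (c) and (d) we use Rosenthal's inequality: for i.i.d. variables $Y^i$ and $r\ge2$,
\[
\Big\|\frac1N\sum_i(Y^i-\E Y^i)\Big\|_r\le C_r\big(N^{-1/2}\|Y^1\|_2+N^{1/r-1}\|Y^1\|_r\big).
\]
With Proposition \ref{prop:reg}(i), it shows that (c) fails with probability at most $C_rN^{4-r/2}$. For $r$ large, these three bounds are at most $C_pN^{-p/2}\le C_p(\delta\sqrt N)^{-p}$.

For (d), let $s,t\ge t_0$ and $Y=h(X_t\pm\delta_t/2)-h(X_s\pm\delta_s/2)$. This variable is bounded in every $L^r$, and $\E|Y|\le C|t-s|^{1/2}$ by Proposition \ref{prop:reg}(v). Since $\E[Y^2]\le(\E|Y|\;\E|Y|^3)^{1/2}$, Rosenthal's inequality gives
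\[
\|R^\pm_t-R^\pm_s\|_p\le C_p\big(N^{-1/2}|t-s|^{1/8}+N^{1/p-1}\big),\qquad\|R^\pm_{t_0}\|_p\le C_pN^{-1/2}.
\]
Apply \eqref{eq:chain} to $R^\pm_{t\vee t_0}$. For $p\ge10$, the maximum over $\D_J$ has $L^p$ norm at most $C_p(N^{-1/2}+N^{5/p-1})\le C_pN^{-1/2}$. Markov's inequality gives the required bound.

\smallskip
\noindent\emph{Step 3: on $\Omega_0$ the projection has no effect.}
Write $\mathbf V_t=(V^1_t,\dots,V^N_t)$. By \eqref{eq:dom}, (b) and (d),
\begin{equation}\label{eq:good}
\Big|\frac1N\sum_ih(V^i_t+K_t\pm\delta_t/2)-\Psi(t,\pm\delta_t/2)\Big|\le\frac{c_0\delta_t}4,\qquad t\in\D_J,\ t\ge t_0 .
\end{equation}
As $\Psi(t,\delta_t/2)\ge c_0\delta_t/2$, we get $G_0(\mathbf V_t)\le K_t+\delta_t/2$ at these times. For $t\in\D_J$ with $t<t_0$, we get $G_0(\mathbf V_t)=0$ from \eqref{eq:dom}, (b) and (c). By (a) and \eqref{eq:Ginf},
\begin{equation}\label{eq:up}
G_0(\mathbf V_t)\le K_t+\delta_t,\qquad t\le T .
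\end{equation}

Suppose next that $K_{T_j}>0$. Take $s\in\Z\cap[0,T_j]$ with $K_s=K_{T_j}$, and let $u$ be the largest point of $\D_J$ not exceeding $\us$. Then $s\ge2t_0$ and $0\le s-u\le T\eps^2$. If $A\eps\le\delta\le1$ with $A$ large enough, we have $u\ge t_0$, and Proposition \ref{prop:reg}(ii), (iv), (v) give
\[
\Psi(u,-\delta_u/2)\le\Psi(s,-\delta_u/2)+C\eps<-c_0\delta_u/4,\qquad K_s-K_u\le C\eps\le\delta/4 .
\]
By \eqref{eq:good}, $G_0(\mathbf V_u)\ge K_u-\delta_u/2$. Using (a) again,
\[
G_0(\mathbf V_{\us})\ge K_s-\delta/4-\delta_u/2-\delta/4\ge K_{T_j}-\delta_{T_j}.
\]
Together with \eqref{eq:up} and $G_0\ge0$, this shows that $\max_{l\le j}G_0(\mathbf V_{T_l})\in I_j$ for every $j\le n$.

We conclude by induction. We have $V^i_0=\tU^i_0$. If $V^i=\tU^i$ on $[0,T_j]$ for all $i$, then $\tK_{T_j}\in I_j$. For $j<n$ this gives $\kappa_j=\tK_{T_j}$, so $V^i=\tU^i$ on $[0,T_{j+1}]$. Hence $\mathcal E\le\delta_T$ on $\Omega_0$.
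\end{proof}

\begin{proof}[Proof of Theorem \ref{th:euler}]
Let $F(t)=\|\sup_{s\le t}|\tX^i_s-\bX^i_s|\|_p^2$, with $p=2$ in case (i). It is finite, and the BDG inequality gives
\begin{equation}\label{eq:gron}
\Big\|\sup_{s\le t}|\tU^i_s-\bU^i_s|\Big\|_p^2\le C_p\int_0^t\big(F(s)+\|X_s-X_{\us}\|_p^2\big)\,\dd s .
\end{equation}

(i) As in \cite{BGL}, we use the H\"older continuity \eqref{eq:holder} of the limit. It gives $\|X_s-X_{\us}\|_2\le C\Gamma n^{-1/2}$. It also shows that \eqref{eq:KK} holds for $(\tK,\tU)$ in place of $(K^N,U)$, with the extra term $\sup_s|G_0(\mu_s)-G_0(\mu_{\us})|\le C\Gamma n^{-1/2}$. With \eqref{eq:theta} and \eqref{eq:gron}, we get $F(t)\le C\int_0^tF(s)\,\dd s+C\Gamma^2\eps^2$, and Gronwall's lemma applies.

(ii) By Proposition \ref{prop:reg}(iv), $\sup_t|\tK_t-K_t|\le\mathcal E+C\eps$ and $\|X_s-X_{\us}\|_p\le C_p\eps$. In view of \eqref{eq:gron} and Gronwall's lemma, it suffices to prove that $\|\mathcal E\|_p\le C_p\eps$. We may assume $p\ge10$.

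If $A\eps>\delta^*$, then $\min(N,n)$ is bounded by a constant, and Lemma \ref{lem:crude} gives $\|\mathcal E\|_p\le C_p\le C'_p\eps$. Otherwise, put $\delta^{**}=\delta^*e^{\lambda T}$. Proposition \ref{prop:tail} with exponent $p+1$ gives
\[
\E\big[(\mathcal E\wedge\delta^{**})^p\big]\le C_p\eps^p+C_p\int_{A\eps}^{\delta^*}\delta^{p-1}(\eps/\delta)^{p+1}\,\dd\delta\le C_p\eps^p .
\]
The same proposition with $\delta=\delta^*$ and a large exponent $r$, together with Lemma \ref{lem:crude}, gives
\[
\E\big[\mathcal E^p\ind_{\mathcal E>\delta^{**}}\big]\le\|\mathcal E\|_{2p}^p\,\PP(\mathcal E>\delta^{**})^{1/2}\le C_{p,r}N^{pa_0-r/4}\le C_p\eps^p .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dec}]
Put $F_n=e^{\Phi/L}$, so that $F_n\le1+2\Phi/L$. For $j=n-1,\dots,0$, define
\[
F_j(x_0,\dots,x_j;k_0,\dots,k_{j-1})=\sup_{k_j\in I_j}\E\big[F_{j+1}(x_0,\dots,x_j,\xi_{j+1};k_0,\dots,k_j)\big].
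\]
By induction and Fatou's lemma, the expectation is lower semicontinuous in $(k_0,\dots,k_j)$. So the supremum may be taken along a fixed dense sequence of $I_j$, and $F_j$ is jointly measurable and lower semicontinuous in $k$. Choosing at each step the first $\epsilon$-optimal term of that sequence defines an individual control $\kappa$ with $\E[F_0(\xi_0)]\le\E[F_n(\xi;\kappa)]+n\epsilon$. Letting $\epsilon\to0$ gives $\E[F_0(\xi_0)]\le1+2\rho/L$.

Now let $\kappa$ be collective. Given $(\xi^i_l)_{i\le N,\,l\le j}$, the values $\kappa_0,\dots,\kappa_j$ are known and the variables $\xi^i_{j+1}$, $i\le N$, are independent. Hence
\[
\prod_{i=1}^NF_j(\xi^i_0,\dots,\xi^i_j;\kappa_0,\dots,\kappa_{j-1}),\qquad0\le j\le n,
\]
is a supermartingale. It follows that $\E[\exp(\sum_i\Phi(\xi^i,\kappa)/L)]\le e^{2N\rho/L}$, and Markov's inequality concludes.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:crude}]
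Put $Z=1+\max_i|\zeta^i|$ and $W_t=\max_i\sup_{s\le t}|\tU^i_s-\zeta^i|$. By \eqref{eq:Ginf}, $\tK_t+|\tX^i_t|\le C(Z+W_t)$. Let $r=p+\log N$, and let $\|\cdot\|$ be the $L^r$ norm given $(\zeta^i)_{i\le N}$. It\^o's formula and Doob's inequality give the standard bound
\[
\Big\|\sup_{s\le t}\Big|\int_0^s\gamma_u\,\dd B^i_u\Big|\Big\|^2\le4r\int_0^t\|\gamma_u\|^2\,\dd u .
\]
Taking the maximum over $i$ costs a factor $N^{1/r}\le e$ in norm. Thus $\|W_t\|^2\le Cr\int_0^t(Z^2+\|W_s\|^2)\,\dd s$, with $C$ independent of $r$, and $\|W_T\|\le e^{Cr}Z$. Since $\|Z\|_p\le C_pN$, the first assertion follows.

For the second, \eqref{eq:Gpoly} and \eqref{eq:euler} give
\[
\|\tK_{T_j}\|_p\le C\Big(1+\sum_{l\le j}\|\tU^1_{T_l}\|_{p(q+1)}^{q+1}\Big),\qquad\|\tU^1_{T_{j+1}}\|_p\le C_p\big(1+\|\tU^1_{T_j}\|_p+\|\tK_{T_j}\|_p\big).
\]
By induction on $j\le n$, all these moments are bounded uniformly in $N$.
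\end{proof}

\section{Illustrations}\label{sec:ex}

\subsection*{Constraints covered by Assumption \ref{H:mon}}
Take the Black--Scholes coefficients $b(x)=\beta x$ and $\sigma(x)=\gamma x$ with $\gamma\ne0$, and let $X_0=x_0>x_*>0$. The only zero of $\sigma$ is the origin.

\smallskip
\noindent\emph{Case (i): Value at Risk.} The function \eqref{eq:var}, with $0<\alpha<1$, is constant near the origin, so Theorems \ref{th:wp}, \ref{th:main} and \ref{th:euler} apply. If $K_T>0$, then $\Z$ is not empty, and $\E[h(X_t)^2]=\alpha(1-\alpha)$ on $\Z$. The mean square error of the particle system is then of exact order $N^{-1}$.

\smallskip
\noindent\emph{Case (ii): expected loss.} The constraint $\E[(x_*-X_t)^+]\le\alpha$, with $\alpha>0$, corresponds to $h(x)=\alpha-(x_*-x)^+$. This function is flat on $[x_*,\infty)$, so it is not bi-Lipschitz. It is affine near the origin, and the three theorems apply again.

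\subsection*{Role of the assumptions}
Let $h=\ind_{[0,\infty)}-1/2$.

\smallskip
\noindent\emph{Case (iii): no noise at the threshold.} Let $\sigma=0$, $b=-1$, and let $X_0$ be uniform on $\{1,2\}$. Only part (ii) of Assumption \ref{H:mon} fails. For each $\theta\in(1,2]$, put $K_t=(t-\theta)^+$ and $X_t=X_0-t\wedge\theta$. Then $\E[h(X_t)]\ge0$, with equality for $t\ge\theta$. So \eqref{eq:main} has infinitely many solutions.

\smallskip
\noindent\emph{Case (iv): a start that is not strictly acceptable.} Let $\sigma=1$, $b=0$, and let $X_0$ be uniform on $\{-1,1\}$. Here $\E[h_-(X_0)]=\E[h(X_0)]=0$, the rest of Assumption \ref{H:mon} holds, and $K=0$ gives a solution. However, $K^N_0=1$ whenever more than half of the $\zeta^i$ equal $-1$, an event whose probability tends to $1/2$. So $\E[\sup_t|X^i_t-\bX^i_t|^2]$ does not tend to $0$.

\smallskip
We do not claim that the growth and moment conditions in Assumption \ref{H:mon} are minimal. The constants obtained under that assumption come from a compactness argument and are not explicit.

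\end{document}
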